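\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Short Proof of the Basic (Dolbeault) Decomposition\\ on Foliated Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
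\maketitle

\begin{abstract}
We give a short proof of the decomposition theorem of Ji and Yao for Riemannian and Hermitian foliations on compact manifolds with basic boundary. One argument covers both cases. An energy identity shows that the resolvent of the basic Laplacian preserves any given basic Sobolev space once the spectral parameter is large, whatever the shape of the boundary. Compactness and a polynomial iteration then yield the decomposition. No Bochner formula, subelliptic estimate or pseudodifferential operator is used.
\end{abstract}

\section{Introduction}
The basic forms of a Riemannian foliation serve as differential forms on its leaf space, and on a closed manifold they have a Hodge theory. El Kacimi-Alaoui and Hector (see \cite{EH86}) obtained it from Molino's structure theory. Kamber and Tondeur (see \cite{KT87}) derived it for basic mean curvature by extending the basic Laplacian to a strongly elliptic operator, and a heat equation approach was given in \cite{NRT90}. The restriction on the mean curvature was removed in \cite{AL92} and \cite{PR96}.

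For Hermitian foliations the closed case is due to El Kacimi-Alaoui (see \cite{EK90}). When there is a boundary, even the foliation by points leads to the non-coercive $\bar\partial$-Neumann problem (see \cite{FK72} and \cite{KN65}). Ji and Yao (see \cite{JY24}) extended both decompositions to manifolds with basic boundary. Theirs is the only earlier proof known to us, and our purpose is to give a simpler one.

Throughout, $\Mb$ is a compact manifold with smooth boundary, $\mathcal F$ is a Riemannian foliation on a neighborhood of $\Mb$, and $g_M$ is a bundle-like metric whose mean curvature form $\kappa$ is basic. The boundary has a basic defining function $\rho$, negative in the interior $M$. No orientations are needed. Following \cite{JY24}, we write $H^r_{B,0}$ for the $L^2$-closure of the space $\Omega^r_B(\Mb)$ of basic $r$-forms smooth up to the boundary, and $\D^r_B$ for the set of $u\in\Omega_B^r(\Mb)$ with ${\rm grad}\rho\lrcorner u=0$ on $\partial M$. Let $F_B$ be the Friedrichs operator of the form $\|\dd_Bu\|^2+\|\delta_Bu\|^2+\|u\|^2$ on $\D_B^r$, and let $\Delta_{F_B}=F_B-{\rm Id}$.

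\begin{mainthm}\label{main}
$(=$ {\rm Theorems \ref{deRham}, \ref{Dolbeault}}$)$ In every degree $r$, the kernel $\HH^r_B$ of $\Delta_{F_B}$ is a finite-dimensional subspace of $\Omega_B^r(\Mb)$, and there are $L^2$-orthogonal decompositions
\begin{align*}
H^r_{B,0}&=\Range(\Delta_{F_B})\oplus\HH^r_B=\dd_B\delta_B\Dom(F_B)\oplus\delta_B\dd_B\Dom(F_B)\oplus\HH^r_B,\\
\Omega^r_B(\Mb)&=\dd_B\Omega_B^{r-1}(\Mb)\oplus\delta_B\D_B^{r+1}\oplus\HH^r_B.
\end{align*}
If $\mathcal F$ is Hermitian, the same holds for $\bar\partial_B$ and its formal adjoint $\vartheta_B$ in every bidegree in which the basic estimate holds.
\end{mainthm}

The summand $\delta_B\D^{r+1}_B$ is written ${\rm Im}\,\delta_B$ in \cite{JY24}. The boundary condition is implicit there: without it the sum fails to be direct even on an interval.

The proof in \cite{JY24} rests on showing that $F_B^{-1}$ gains derivatives. For Riemannian foliations this comes from a Bochner formula with boundary term and a coercive regularity theory. For Hermitian foliations a second regularity theory is built on the first, using Kohn's $\frac12$-estimate, fractional tangential norms and commutator lemmas from \cite{FK72}. Since a cut-off of a basic form is not basic, both also need to identify $F_B$ with the restriction of an operator on non-basic forms. We replace all of this by the following statement, which asks for no gain and holds for every basic boundary.

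\begin{mainthm}\label{second}
$(=$ {\rm Theorem \ref{resolvent}}$)$ In both cases, for each integer $k\geq1$ and all sufficiently large $\mu$, the operator $(\Delta_{F_B}+\mu)^{-1}$ is bounded on the basic Sobolev space of order $k$.
\end{mainthm}

To prove it we solve an ordinary elliptic problem among all transversal forms and apply one energy identity twice. With derivatives along the leaves it shows that the solution is basic. With derivatives along the boundary it gives the bound. If the resolvent is also compact on $L^2$, then suitable polynomials in it converge to the harmonic projection faster than exponentially in $L^2$, while growing at most exponentially in the Sobolev norm. Interpolation then gives the smoothness needed for Theorem \ref{main}.

Several ingredients have a history. Adding leafwise derivatives to obtain an elliptic operator goes back to \cite{EH86}; see \cite{Ba26} for a recent use. Elliptic regularization, the tangential commutator estimate and the principle that compactness implies global regularity are due to Kohn and Nirenberg \cite{KN65}. Obtaining derivatives from a large zero-order term is familiar from Friedrichs' symmetric positive systems \cite{Fr58}. Proposition \ref{Cartan} is a Rellich-type identity, and Proposition \ref{compact} varies a standard weighted gradient estimate (compare \cite[Chapter 5]{CS01}). The polynomials are those used to prove superlinear convergence of the conjugate gradient method \cite{Wi80}. All the steps are proved below. We take for granted only elementary Hilbert space theory and standard properties of Sobolev spaces.

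The paper is organized as follows. Chapter 2 treats Riemannian foliations: after the preliminaries we prove compactness, then Theorem \ref{second}, then the decomposition. The argument uses only three formal properties of the differential and one boundary estimate. Chapter 3 checks these for Hermitian foliations.

We denote the formal adjoint of a differential operator $S$ by $S^t$, the $L^2$-norm by $\|\cdot\|$, and the norm of the Sobolev space $H_s$ on $M$ by $\|\cdot\|_s$. Both $a\lesssim b$ and $a=O(b)$ mean $|a|\leq Cb$ for a constant $C$. Dividing $\rho$ by the basic function $(|\dd\rho|^2+\rho^2)^{1/2}$, we arrange that $|\dd\rho|=1$ on $\partial M$, and we put $\nu={\rm grad}\rho$.

\section{Riemannian Foliations}
\subsection{Preliminaries on Riemannian foliations}
In this section we isolate the formal properties of the basic complex that the proof uses.

Let $L=T\mathcal F$ and identify $Q=TM/L$ with $L^\perp$. In a distinguished chart $(x,y)$, whose plaques are $y={\rm const}$, the metric of $Q$ and its transversal Levi-Civita connection $\nabla$ are pulled back from the $y$-space. A local section of a tensor bundle of $Q$ is \emph{basic} if it is locally such a pull-back, that is, if it is parallel along $L$. We fix vector fields $Y_1,\dots,Y_m$ spanning $L$ at every point and write $Y_j$ also for $\nabla_{Y_j}$. These fields are tangent to $\partial M$ because $\rho$ is basic.

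We call a differential operator \emph{basic} if it maps local basic sections to basic sections. For a local basic orthonormal frame $\{e_\alpha\}$ of $Q$ with dual frame $\{e^\alpha\}$, put
\[
\nabla^Q=\sum_\alpha e^\alpha\otimes\nabla_{e_\alpha},\qquad \dd_Q=\sum_\alpha e^\alpha\wedge\nabla_{e_\alpha}.
\]
Since $\kappa$ is basic, so is the function $\dv e_\alpha=\sum_\beta\langle\nabla_{e_\beta}e_\alpha,e_\beta\rangle-\kappa(e_\alpha)$. Hence $\nabla_{e_\alpha}$ and $\nabla_{e_\alpha}^t=-\nabla_{e_\alpha}-\dv e_\alpha$ are basic operators, and so are $\nabla^Q$, $\dd_Q$ and their formal adjoints. On basic forms $\dd_Q=\dd_B$ and $\dd_Q^t=\delta_B$.

\begin{lemma}\label{commutator}
If $S$ is a basic operator of first order, then $[Y_i,S]=\sum_jc_{ij}Y_j$ for some smooth bundle maps $c_{ij}$.
\end{lemma}
\begin{proof}
The commutator annihilates local basic sections, and it has order at most one because $Y_i$ has scalar symbol. Write it in a distinguished chart and in basic frames, and apply it to sections whose components are affine functions of $y$. This shows that its zero-order term and the coefficients of the $\partial/\partial y_\alpha$ vanish. A partition of unity finishes the proof.
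\end{proof}

\begin{definition}\label{complex}
A \emph{transversal complex} consists of subbundles $E^r$ of $\Lambda Q^*$, or of its complexification, that have local basic frames, together with first-order operators $P:\Gamma E^r\to\Gamma E^{r+1}$ such that

(a) $P$ and $P^t$ are basic;

(b) $P^2=0$ on local basic sections;

(c) $PP^t+P^tP-c(\nabla^Q)^t\nabla^Q$ has order at most one on $E^r$, for a constant $c>0$.
\end{definition}

Here $\nabla^Q$ is restricted to $E^r$, so its adjoint includes the orthogonal projection onto $E^r$, which is basic. The first example is $(\Lambda^rQ^*,\dd_Q)$. The symbol of $\dd_Q$ at $\xi$ is $\xi_Q\wedge$, where $\xi_Q=\xi|_{L^\perp}$, and so (c) holds with $c=1$.

For the rest of this chapter we fix a transversal complex and extend the notation of the introduction to it. Thus $\Omega_B^r=\Omega^r_B(\Mb)$ is the space of smooth basic sections of $E^r$ on $\Mb$, and $H^r_{B,s}$ is its closure in $H_s$. The Sobolev embedding theorem and the interpolation inequality (see \cite[Chapter 4]{Ta11}) give
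\begin{equation}\label{Sobolev}
\bigcap_sH^r_{B,s}=\Omega_B^r,\qquad \|u\|_s^2\lesssim\|u\|\,\|u\|_{2s}.
\end{equation}
Let $\iota=[P,\rho]^t=[\rho,P^t]$; for $P=\dd_Q$ this is $\nu\lrcorner$. It is a basic bundle map, so it commutes with the $Y_j$. Green's formula reads
\begin{equation}\label{Green}
(Pu,v)=(u,P^tv)+\int_{\partial M}\langle u,\iota v\rangle.
\end{equation}
The identity $2[P,\rho]^2=[[P^2,\rho],\rho]$ together with (b), and (c) evaluated on the covector $\dd\rho$, give respectively
\begin{equation}\label{iota}
\iota^2=0,\qquad \iota\iota^t+\iota^t\iota=c|\dd\rho|^2.
\end{equation}
Where $\dd\rho\neq0$, the kernel of $\iota$ is therefore a subbundle, namely the image of the projection $\iota\iota^t/(c|\dd\rho|^2)$.

Let $\D_Q^r$ be the space of all smooth sections $u$ of $E^r$ with $\iota u=0$ on $\partial M$, and let $\D_B^r=\D^r_Q\cap\Omega^r_B$. The subspace $\rho\,\Omega_B^r$ of $\D_B^r$ is dense in $H^r_{B,0}$, because any $h\in H^r_{B,0}$ orthogonal to it satisfies $(\rho h,h)=0$. The form
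\[
G_B(u,v)=(Pu,Pv)+(P^tu,P^tv)+(u,v),\qquad u,v\in\D^r_B,
\]
is closable, since $P$ and $P^t$ are continuous on distributions. Let $\tilde\D_B^r\subseteq H_{B,0}^r$ be the domain of its closure and $F_B$ the associated self-adjoint operator. We put $\Delta=\Delta_{F_B}=F_B-{\rm Id}\geq0$ and $\HH_B^r=\ker\Delta$. The next lemma is the usual identification of the boundary conditions (compare \cite{FK72} and \cite{JY24}).

\begin{lemma}\label{domain}
{\rm (i)} Let $v\in\Omega^{r+1}_B$ and $h\in H^r_{B,0}$. If $(Pw,v)=(w,h)$ for all $w\in\D^r_B$, then $h=P^tv$ and $v\in\D_B^{r+1}$.

{\rm (ii)} If $u\in\Omega_B^r\cap\Dom(F_B)$, then $u\in\D^r_B$, $Pu\in\D_B^{r+1}$ and $\Delta u=PP^tu+P^tPu$.
\end{lemma}
\begin{proof}
(i) By (\ref{Green}), testing with $w\in\rho\,\Omega_B^r$ gives $h=P^tv$. Testing next with $w=\iota v\in\D_B^r$ gives $\int_{\partial M}|\iota v|^2=0$.

(ii) For $w\in\D_B^{r-1}$, the identity $(Pw,u)=(w,P^tu)$ extends by continuity from $u\in\D_B^r$ to $u\in\tilde\D_B^r$. So $u\in\D^r_B$ by (i). For $w\in\D_B^r$ we have $(Pw,Pu)=(w,\Delta u-PP^tu)$, and (i) applies to $v=Pu$.
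\end{proof}

\subsection{Compactness}
In this section we deduce compactness of the resolvent from a bound on boundary values.

\begin{definition}
The \emph{boundary estimate} holds in degree $r$ if $\int_{\partial M}|u|^2\lesssim G_B(u,u)$ for all $u\in\D^r_B$.
\end{definition}

\begin{prop}\label{Cartan}
For $P=\dd_Q$ the boundary estimate holds in every degree.
\end{prop}
\begin{proof}
Let $u\in\D_B^r$. The Lie derivative of $u$ along $\nu$ is $\nabla_\nu u+O(|u|)$, and by Cartan's formula it equals $\iota\dd_Bu+\dd_B\iota u$. The divergence theorem and (\ref{Green}) give
\begin{align*}
\int_{\partial M}|u|^2&=2\re(\nabla_\nu u,u)+O(\|u\|^2)\\
&=2\re(\iota\dd_Bu,u)+2\re(\iota u,\delta_Bu)+O(\|u\|^2)\lesssim G_B(u,u).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{compact}
If the boundary estimate holds in degree $r$, then $\Delta$ has compact resolvent on $H^r_{B,0}$.
\end{prop}
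\begin{proof}
For $\tau\geq1$ let $\psi=(1-e^{\tau\rho})/\tau$. Then $0\leq\psi\leq1$, ${\rm grad}\psi=-e^{\tau\rho}\nu$, and $\psi=0$ on $\partial M$. Let $u\in\D^r_B$, so that $\nabla u=\nabla^Qu$. Pair (c), applied to $u$, with $\psi u$ and integrate by parts. There is no boundary term, and we obtain, uniformly in $\tau$,
\[
\re(\nabla u,\nabla(\psi u))\lesssim G_B(u,u)+\int_M\psi|\nabla u||u|.
\]
On the other hand, by the divergence theorem,
\[
\re(\nabla u,\nabla(\psi u))=\int_M\psi|\nabla u|^2+\frac12\int_Me^{\tau\rho}\big(\tau|\dd\rho|^2+\dv\nu\big)|u|^2-\frac12\int_{\partial M}|u|^2.
\]
The Cauchy-Schwarz inequality and the boundary estimate now yield
\[
\int_M\psi|\nabla u|^2+\tau\int_Me^{\tau\rho}|\dd\rho|^2|u|^2\lesssim G_B(u,u).
\]
So the $G_B$-unit ball of $\D_B^r$ is bounded in $H_1$ on compact subsets of $M$, and its elements satisfy $\int_{\{\rho>-1/\tau\}}|u|^2\lesssim1/\tau$ for large $\tau$. By Rellich's lemma it is precompact in $L^2$. Hence the inclusion $\tilde\D^r_B\to H^r_{B,0}$ is compact.
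\end{proof}

\subsection{Regularity of the resolvent}
This section is independent of the boundary estimate. Its goal is the following theorem.

\begin{thm}\label{resolvent}
For each integer $k\geq1$ there is $\mu_k$ such that $(\Delta+\mu)^{-1}$ maps $H^r_{B,k}$ boundedly into itself for all $\mu\geq\mu_k$.
\end{thm}

For $0<\eps\leq1$ and $\mu\geq1$ we define, on all sections of $E^r$,
\[
Au=(Pu,\ P^tu,\ \eps\nabla^Qu,\ \eps Y_1u,\dots,\eps Y_mu),\qquad G_\eps(u,v)=(Au,Av)+\mu(u,v).
\]
On $W=\{u\in H_1\ |\ \iota u=0\text{ on }\partial M\}$ the form $G_\eps$ defines a norm equivalent to $\|\cdot\|_1$. So for $f\in\Omega_B^r$ there is a unique $u=u_\eps\in W$ with
\begin{equation}\label{weak}
G_\eps(u,v)=(f,v)\quad\text{for all }v\in W.
\end{equation}
In particular $A^tAu=f-\mu u$ in $M$. We shall show in three lemmas that $u$ is smooth, basic, and bounded independently of $\eps$.

Cover $\Mb$ by finitely many charts, with a partition of unity $\{\eta_l\}$ and orthonormal frames for the source and target bundles of $A$. In a boundary chart we take $\rho$ as the last coordinate and let part of the frame of $E^r$ span $\ker\iota$. The boundary condition then says that certain components vanish on $\partial M$; in particular $\D^r_Q$ is dense in $W$. All coordinate derivatives, except $\partial_\rho$ in boundary charts, are called \emph{tangential}. Let $\T_k$ be the finite set of operators $\eta_l\partial^I$, acting componentwise, with $\partial^I$ tangential of order $k$. For $T\in\T_k$, both $T$ and $T^t$ are scalar, preserve the boundary condition, and can be integrated by parts without boundary terms. The commutators $[A,T]$ and $[A,T^t]$ have order at most $k$ and contain at most one $\partial_\rho$ in each term.

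In a boundary chart the coefficient $\sigma=[A,\rho]$ of $\partial_\rho$ in $A$ satisfies $\sigma^t\sigma\geq c|\dd\rho|^2$ by (\ref{iota}). The coefficient of $\partial_\rho^2$ in $A^tA$ is $-\sigma^t\sigma$. We can therefore solve for the normal derivatives:
\begin{equation}\label{normal}
\partial_\rho u=B_1Au+R_1u,\qquad \partial_\rho^2u=B_2(f-\mu u)+R_2u.
\end{equation}
Here $B_i$ is a matrix, and $R_i$ has order at most $i$ with fewer than $i$ factors $\partial_\rho$ in each term. Their coefficients are independent of $\mu$ and smooth in the point and in $\eps\in[0,1]$.

The first lemma is classical elliptic regularity (see \cite{Ni55}), in which the foliation plays no role. We recall the proof.

\begin{lemma}\label{smooth}
The solution $u$ of $(\ref{weak})$ belongs to $\D^r_Q$.
\end{lemma}
\begin{proof}
Suppose that $u\in H_k$ with $k\geq1$. Let $T\in\T_{k-1}$ and $w=Tu\in W$. For $v\in\D_Q^r$, testing (\ref{weak}) with $T^tv$ gives
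\[
G_\eps(w,v)=(Tf,v)+([A,T]u,Av)-(Au,[A,T^t]v).
\]
Integrate tangentially by parts until at most one derivative is left on $v$. The right side becomes $(g_0,v)+\sum_i(g_i,\partial_iv)$ with $g_0\in L^2$ and $g_i\in H_1$, and in this form the identity extends to $v\in W$. Take $v=\partial^{-h}\partial^hw$, where $\partial^h$ is a tangential difference quotient. Then the right side is $O(\|\partial^hw\|_1)$ and the left side is $-G_\eps(\partial^hw,\partial^hw)+O(\|\partial^hw\|_1)$, uniformly in small $h$. So $\|\partial^hw\|_1$ is bounded as $h\to0$. Hence $\eta_l\partial^Ju\in L^2$ whenever $|J|=k+1$ and $\partial^J$ contains at most one $\partial_\rho$. Differentiating the second equation of (\ref{normal}) gives the same for the remaining $J$, by induction on the number of factors $\partial_\rho$. Thus $u\in H_{k+1}$, and by induction $u$ is smooth.
\end{proof}

From now on the implied constants are independent of $\eps$, $\mu$ and $f$. Let $T$ be one of the $Y_i$ or an element of $\T_k$. In either case $T^tTu\in\D^r_Q$, and $T$ can be integrated by parts without boundary terms. Since $AT^tT=T^tTA+T^t[A,T]+[A,T^t]T$, testing (\ref{weak}) with $T^tTu$ gives the energy identity
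\begin{equation}\label{energy}
\|TAu\|^2+\mu\|Tu\|^2=(Tf,Tu)-(TAu,[A,T]u)-(Au,[A,T^t]Tu).
\end{equation}

\begin{lemma}\label{basic}
There is $\mu_0$, independent of $\eps$ and $f$, such that $u$ is basic for $\mu\geq\mu_0$.
\end{lemma}
\begin{proof}
Put $a^2=\sum_j\|Y_jAu\|^2$ and $b^2=\sum_j\|Y_ju\|^2$, and take $T=Y_i$ in (\ref{energy}). The first term on the right vanishes because $f$ is basic. The second is $O(ab)$ by Lemma \ref{commutator}, because $A$ is basic.

For the third, let $w$ be a section of the target bundle of $A$, with last components $w_1,\dots,w_m$. Since $Y_j^t=-Y_j-\dv Y_j$, the operator $w\mapsto A^tw+\eps\sum_j(\dv Y_j)w_j$ is basic. Lemma \ref{commutator} gives
\[
[Y_i,A^t]w=\sum_jc_{ij}Y_jw-\eps\sum_jY_i(\dv Y_j)\,w_j,
\]
with $c_{ij}$ affine in $\eps$. This operator is the formal adjoint of $[A,Y_i^t]$. It differentiates only along the leaves, so it produces no boundary term. For $w=Au$ we have $w_j=\eps Y_ju$, and therefore
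\[
(Au,[A,Y_i^t]Y_iu)=([Y_i,A^t]Au,Y_iu)=O\big((a+b)b\big).
\]
Summing over $i$ gives $a^2+\mu b^2\leq C(a+b)b$. For $\mu>C+C^2/4$ this forces $b=0$.
\end{proof}

\begin{lemma}\label{uniform}
For each $k\geq0$ and all sufficiently large $\mu$ we have $\|u\|_k\leq C_{k,\mu}\|f\|_k$. Neither the threshold for $\mu$ nor $C_{k,\mu}$ depends on $\eps$ or $f$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{tangential}
\|TAu\|+\sqrt\mu\,\|Tu\|\lesssim\|f\|_k+\|u\|_k,\qquad T\in\T_k.
\end{equation}
For $k=0$, both (\ref{tangential}) and the lemma follow from (\ref{weak}) with $v=u$. Let $k\geq1$ and $S=[A,T^t]$. Since $T$ is scalar and agrees with $(-1)^kT^t$ to top order,
\[
ST=(-1)^kT^tS+R,
\]
where $R$ has order at most $2k-1$ and at most one $\partial_\rho$ in each term. Moving up to $k-1$ tangential derivatives onto $Au$ shows that $(Au,Ru)=O(\|u\|_k^2)$. Also $(Au,T^tSu)=(TAu,Su)$. So the right side of (\ref{energy}) is $O\big((\|f\|_k+\|TAu\|+\|u\|_k)\|u\|_k\big)$, which proves (\ref{tangential}).

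Now differentiate the equations (\ref{normal}) and use induction on the number of factors $\partial_\rho$ in a derivative of order $k$. Together with (\ref{tangential}) for $k$ and $k-1$, this gives
\begin{align*}
\|u\|_k&\lesssim\sum_{T\in\T_k}\|Tu\|+\sum_{T\in\T_{k-1}}\|TAu\|+\|f\|_k+\mu\|u\|_{k-1}\\
&\lesssim\mu^{-1/2}\|u\|_k+\|f\|_k+\mu\|u\|_{k-1}.
\end{align*}
For large $\mu$ the first term can be absorbed, and the lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvent}]
Fix $\mu$ so large that Lemmas \ref{basic} and \ref{uniform} apply, and let $f\in\Omega^r_B$. The forms $u_\eps$ lie in $\D^r_B$ and are bounded in $H_k$. Along some sequence $\eps\to0$ they converge weakly in $H_k$ to a form $u_0$ with $\|u_0\|_k\leq C_{k,\mu}\|f\|_k$. Closed subspaces are weakly closed, so $u_0$ lies in the $H_k$-closure of $\D^r_B$, which is contained in $H^r_{B,k}\cap\tilde\D_B^r$. Passing to the limit in (\ref{weak}) gives
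\[
(Pu_0,Pv)+(P^tu_0,P^tv)+\mu(u_0,v)=(f,v)
\]
for all $v\in\D^r_B$, hence for all $v\in\tilde\D^r_B$. Thus $u_0=(\Delta+\mu)^{-1}f$. The theorem follows because $\Omega^r_B$ is dense in $H_{B,k}^r$.
\end{proof}

\subsection{The de Rham-Hodge decomposition of basic forms}
We now combine the last two sections. Suppose that $\Delta$ has compact resolvent on $H^r_{B,0}$. By the spectral theorem, $\HH^r_B$ is finite-dimensional and $H^r_{B,0}=\Range(\Delta)\oplus\HH_B^r$. Let $\Pi$ be the orthogonal projection onto $\HH^r_B$. Let $N_B:H^r_{B,0}\to\tilde\D^r_B$ be Green's operator, the bounded operator that vanishes on $\HH^r_B$ and inverts $\Delta$ on $(\HH^r_B)^\perp$.

\begin{prop}\label{iteration}
If $\Delta$ has compact resolvent on $H^r_{B,0}$, then $\Pi$ and $N_B$ preserve $\Omega_B^r$.
\end{prop}
\begin{proof}
Fix $s\geq1$. By Theorem \ref{resolvent} we can choose $\mu$ so that $K=\mu(\Delta+\mu)^{-1}$ is bounded on $H^r_{B,2s}$. On $H^r_{B,0}$ the operator $K$ is compact and positive, and it is the identity on $\HH^r_B$. Let $1>\lambda_1\geq\lambda_2\geq\cdots$ be its eigenvalues on $(\HH^r_B)^\perp$, followed by zeros if there are only finitely many. Then $\lambda_j\to0$. For $f\in\Omega^r_B$ and $j\geq0$ put
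\[
f_j=p_j(K)f,\qquad p_j(\lambda)=\prod_{i=1}^j\frac{\lambda-\lambda_i}{1-\lambda_i},\qquad\gamma_j=\prod_{i=1}^j\frac{\lambda_i}{1-\lambda_i}.
\]
The polynomial $p_j$ equals $1$ at $1$, vanishes at $\lambda_1,\dots,\lambda_j$, and satisfies $|p_j|\leq\gamma_j$ on $[0,\lambda_j]$. Hence, for some $C$ independent of $j$,
\begin{equation}\label{rates}
\|f_j-\Pi f\|\leq\gamma_j\|f\|,\qquad\|f_j\|_{2s}\leq C^j\|f\|_{2s},\qquad\gamma_j^{1/j}\to0.
\end{equation}
By (\ref{Sobolev}) and the root test, $\sum_j\|f_j-f_{j-1}\|_s<\infty$, so $\Pi f\in H^r_{B,s}$. As $s$ is arbitrary, $\Pi f\in\Omega_B^r$.

To treat $N_B$ we may now replace $f$ by $f-\Pi f$ and assume $\Pi f=0$. Then (\ref{Sobolev}) and (\ref{rates}) give $\sum_j\|f_j\|_s<\infty$, so
\[
g=\sum_{j\geq1}\frac{f_{j-1}}{1-\lambda_j}\in H^r_{B,s}\cap(\HH^r_B)^\perp,\qquad({\rm Id}-K)g=\sum_{j\geq1}(f_{j-1}-f_j)=f.
\]
Since $\Delta K=\mu({\rm Id}-K)$, we conclude that $N_Bf=Kg/\mu=(g-f)/\mu\in H^r_{B,s}$. Again $s$ is arbitrary.
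\end{proof}

\begin{thm}\label{general}
If $\Delta$ has compact resolvent on $H^r_{B,0}$, then $\HH_B^r$ is a finite-dimensional subspace of $\Omega^r_B$, and there are orthogonal decompositions
\begin{align}
H^r_{B,0}&=\Range(\Delta)\oplus\HH^r_B=PP^t\Dom(F_B)\oplus P^tP\Dom(F_B)\oplus\HH^r_B,\label{L2}\\
\Omega^r_B&=P\Omega_B^{r-1}\oplus P^t\D_B^{r+1}\oplus\HH^r_B.\label{Cinfty}
\end{align}
\end{thm}
\begin{proof}
The space $\Pi\Omega^r_B$ is dense in the finite-dimensional space $\HH^r_B$, so the two are equal. By Proposition \ref{iteration} and Lemma \ref{domain}, every $h\in\HH^r_B$ lies in $\D_B^r$. Moreover $Ph=0$ and $P^th=0$, since $(\Delta h,h)=0$. Thus the three summands in (\ref{Cinfty}) are mutually orthogonal by (\ref{Green}) and (b). For $f\in\Omega^r_B$ the form $N_Bf$ is smooth, and Lemma \ref{domain} gives $PN_Bf\in\D^{r+1}_B$ and
\begin{equation}\label{formula}
f=PP^tN_Bf+P^tPN_Bf+\Pi f.
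\end{equation}
This proves (\ref{Cinfty}).

For $f\in H^r_{B,0}$, choose $f^{(j)}\in\Omega_B^r$ converging to $f$. Then $N_Bf^{(j)}\to N_Bf$ in the $G_B$-norm, and by orthogonality each term in (\ref{formula}) for $f^{(j)}$ converges in $L^2$. So $P^tN_Bf$ and $PN_Bf$ lie in the domains of the closures of $P|_{\Omega_B^{r-1}}$ and $P^t|_{\D_B^{r+1}}$ respectively. Moreover (\ref{formula}) holds for $f$, with its terms in the closures of the three summands of (\ref{Cinfty}). Since $\Dom(F_B)=N_BH^r_{B,0}+\HH^r_B$, and $P$ and $P^t$ vanish on $\HH_B^r$, we obtain (\ref{L2}).
\end{proof}

\begin{thm}\label{deRham}
The conclusions of Theorem \ref{general} hold for $\dd_B$ and $\delta_B$ in every degree.
\end{thm}
\begin{proof}
For the complex $(\Lambda^rQ^*,\dd_Q)$ the resolvent is compact by Propositions \ref{Cartan} and \ref{compact}.
\end{proof}

\section{Hermitian Foliations}
\subsection{Preliminaries on Hermitian foliations}
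In this section we check that the Dolbeault complex satisfies Definition \ref{complex}.

Suppose that $\mathcal F$ is Hermitian. This means that $Q$ carries a basic, orthogonal and integrable complex structure, so that the $y$-spaces of the distinguished charts are Hermitian manifolds. Fix $r'$ and let $E^r=\Lambda^{r',r}Q^*_{\mathbb C}$. These bundles have local basic frames, and the projections onto them are basic. For a section $u$ of $E^r$, let $\bar\partial_Qu$ be the $E^{r+1}$-component of $\dd_Qu$, and put $\vartheta_Q=\bar\partial_Q^t$. Both operators are basic, since $\dd_Q$ and $\dd_Q^t$ are. On basic forms they are $\bar\partial_B$ and $\vartheta_B$, and $\bar\partial_B^2=0$ by integrability. The symbol of $\bar\partial_Q$ at a real covector $\xi$ is $\xi_Q^{0,1}\wedge$, and $|\xi_Q^{0,1}|^2=\frac12|\xi_Q|^2$. So $(E^r,\bar\partial_Q)$ is a transversal complex with $c=\frac12$.

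As in \cite{JY24}, we index its spaces by $(r',r)$ and write $\bar G_B$, $\bar F_B$, $\Box_{\bar F_B}$ for $G_B$, $F_B$, $\Delta$. The hypothesis of Ji and Yao is the following.

\begin{definition}
The \emph{basic estimate} holds in bidegree $(r',r)$ if, for each boundary chart and all $v\in\D_Q^{r',r}$ supported in it,
\begin{equation}\label{basicestimate}
\sum_\alpha\|\bar V_\alpha v\|^2+\int_{\partial M}|v|^2\lesssim\|\bar\partial_Qv\|^2+\|\vartheta_Qv\|^2+\|v\|^2+\sum_j\|Y_jv\|\,\|v\|.
\end{equation}
Here $\{V_\alpha\}$ is a local orthonormal frame of $Q^{1,0}_{\mathbb C}$, and $\bar V_\alpha$ acts on the components of $v$.
\end{definition}

\subsection{The Dolbeault decomposition of basic forms}
It remains to apply the results of Chapter 2.

\begin{thm}\label{Dolbeault}
If the basic estimate holds in bidegree $(r',r)$, then $\HH_B^{r',r}=\ker\Box_{\bar F_B}$ is a finite-dimensional subspace of $\Omega_B^{r',r}(\Mb)$, and there are orthogonal decompositions
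\begin{align*}
H^{r',r}_{B,0}&=\Range(\Box_{\bar F_B})\oplus\HH^{r',r}_B=\bar\partial_B\vartheta_B\Dom(\bar F_B)\oplus\vartheta_B\bar\partial_B\Dom(\bar F_B)\oplus\HH^{r',r}_B,\\
\Omega^{r',r}_B(\Mb)&=\bar\partial_B\Omega_B^{r',r-1}(\Mb)\oplus\vartheta_B\D_B^{r',r+1}\oplus\HH^{r',r}_B.
\end{align*}
\end{thm}
\begin{proof}
Let $u\in\D_B^{r',r}$ and apply (\ref{basicestimate}) to $v=\eta_lu$ in each boundary chart. Since $Y_jv=(Y_j\eta_l)u$, the right side is $O(\bar G_B(u,u))$. Summing over $l$ gives the boundary estimate. Proposition \ref{compact} and Theorem \ref{general} complete the proof, and with it the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Only the boundary term on the left of (\ref{basicestimate}) was used, and only for cut-offs of basic forms. So the proof applies whether the basic estimate is assumed on $\D_Q^{r',r}$, as in the body of \cite{JY24}, or only on $\D_B^{r',r}$, as in its introduction. By Theorem \ref{general}, compactness of $\bar F_B^{-1}$ already suffices. The estimates with a gain of derivatives that \cite{JY24} establishes along the way are not part of Theorem \ref{main}, and they are neither used nor reproved here.
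\end{remark}

\end{document}
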